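\documentclass[12pt]{iopart}
\usepackage{bm}
\usepackage{iopams}

\begin{document}

\title{The exact asymmetry of the internal stress distribution in loaded 2D dislocation systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An applied shear stress $\tau_{\rm ext}$ adds an odd term $U\rho/(\tau|\tau|^3)$ to the inverse cubic tail of the internal stress distribution of a 2D dislocation system. Isp\'anovity and Groma (arXiv:0809.0428) estimated $U$ for independent dipoles and concluded that multipoles reduce it. Here $U$ is derived exactly for homogeneous ensembles obeying explicit regularity conditions, with correlations of all orders retained. In equilibrium it is the sum of two terms. The first, $-\frac{3\pi}{4}(Gb)^2\tau_{\rm ext}$, is the same for dipoles, multipoles and walls, at any load. The second has the prefactor $5\pi/32$ and counts the excess of one orientation among arbitrarily narrow dipoles. A solvable model shows that relaxation under load creates such an excess, which can even reverse the sign of $U$. The shift of the central Lorentzian of a dilute dipole system is also found in closed form.
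\end{abstract}

\maketitle

\section{Introduction}

Dislocations make the stress in a deformed crystal vary strongly from point to point. The statistics of this variation can be measured by X-ray diffraction \cite{groma98} and by electron backscatter diffraction \cite{wilkinson,kalacska}. Such measurements are useful because the tail of the stress distribution has the form $C\rho/|\tau|^3$, where $\rho$ is the dislocation density and $C$ does not depend on the arrangement. This law was derived by Groma and Bak\'o \cite{gromabako} and was examined for relaxed systems in two \cite{csikor} and three \cite{wu} dimensions.

Less is known about the next term, which is odd. In the theory of line profiles it is expressed by an integral of the dislocation field against the pair correlation function, and it is interpreted as a polarisation of the dislocation structure \cite{guw,groma98,monnet}. Isp\'anovity and Groma \cite{ig} studied its dependence on the applied stress for edge dislocations in single slip and obtained
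\begin{eqnarray}
P(\tau)\simeq\frac{C\rho}{|\tau|^3}+\frac{U\rho}{\tau|\tau|^3},\qquad C=\frac\pi4(Gb)^2 . \label{old}
\end{eqnarray}
Here $b$ is the length of the Burgers vector and $Gb$ is the amplitude of the stress field of a dislocation. They dropped correlations beyond second order, fitted a function to a numerically computed integral, and modelled the system by independent dipoles. For $U/[(Gb)^2\tau_{\rm ext}]$ this gave $-2.30$ for identical dipoles and $-1.74$ for relaxed systems, whereas their simulations gave $-2.36$ and $-0.85$. The second discrepancy was ascribed to the stiffness of multipoles. Load-induced polarisation was later studied in X-ray line profiles as well \cite{gti}.

In this paper it is shown that for equilibrium ensembles, under conditions (A)--(C) of section \ref{sec:general},
\begin{eqnarray}
U=-\frac{3\pi}{4}(Gb)^2\tau_{\rm ext}+\frac{5\pi}{32}(Gb)^3\,\frac{n_+-n_-}{\rho}. \label{main}
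\end{eqnarray}
For small $y$, $n_+y$ is the number per unit area of $45^\circ$ dipoles of height below $y$ whose positive member is on the left, and $n_-y$ is the same for their mirror images. Neither the load nor the density has to be small, and no stiffness enters.

The first term is the pair correlation term of the earlier theories, evaluated by force balance. The same balance underlies the flow stress of continuum dislocation theory \cite{gcz}. The second term has, to our knowledge, not been noticed before. The derivation starts from the classical idea that a large field is due to the nearest source \cite{chandra}. The work lies in controlling this approximation to the next order when dipoles of all heights are present.

Section \ref{sec:form} derives the tail for general ensembles. Its parameters are determined for loaded systems in section \ref{sec:load}. Section \ref{sec:result} assembles the result and treats the centre of the distribution, and section \ref{sec:compare} compares the formulae with the numerical data published in \cite{ig}.

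\section{The asymptotic form of the stress distribution}
\label{sec:form}

\subsection{General description}
\label{sec:general}

We consider parallel edge dislocations at distinct points $\bm r_i$, with signs $s_i=\pm1$, gliding along the $x$ axis. A unit of length is fixed and $Gb$ is set to 1. The shear stress of a positive dislocation is
\begin{eqnarray}
k(\bm r)=\frac{x(x^2-y^2)}{(x^2+y^2)^2}=\frac{f(\varphi)}{r},\qquad f(\varphi)=\cos\varphi\cos2\varphi .
\end{eqnarray}
It is odd, $|k|\le1/r$ and $|\nabla k|\le c/r^2$. Throughout, $c$ denotes positive constants independent of the parameters $t$, $K$ and $\varepsilon$ introduced below. For $v>0$,
\begin{eqnarray}
{\rm area}\{\pm k>v\}=\frac1{4v^2}\int_0^{2\pi}f^2\,\rmd\varphi=\frac{\pi}{8v^2}. \label{area}
\end{eqnarray}

By a homogeneous ensemble we mean a translation invariant probability law for the dislocations and the internal stress $\tau(\bm r)$, with finite density $\rho>0$. In every disc, $\tau$ must equal the sum of $s_jk(\bm r-\bm r_j)$ over the dislocations in the disc plus a smooth function. A periodic configuration with a uniformly random translation is an example. Expectation is denoted by $\mathbb E$, and the average over dislocations by
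\begin{eqnarray}
\langle X\rangle:=\frac1\rho\,\mathbb E\sum_{\bm r_i\in[0,1)^2}X_i .
\end{eqnarray}
In $\langle X;\mathcal C\rangle$ the sum is restricted to dislocations with property $\mathcal C$. The internal stress acting on dislocation $i$ is
\begin{eqnarray}
h_i:=\lim_{\bm r\to\bm r_i}\left[\tau(\bm r)-s_ik(\bm r-\bm r_i)\right].
\end{eqnarray}

Three more quantities are needed. Let $B(\bm z,a)$ be the open disc with centre $\bm z$ and radius $a$.
\begin{itemize}
\item Let $N(\bm z)$ be the number of dislocations in $B(\bm z,2)$, and let $\tau_{\bm z}$ be $\tau$ with their fields removed. We put $M(\bm z):=1+N(\bm z)+\sup_{B(\bm z,1)}(|\tau_{\bm z}|+|\nabla\tau_{\bm z}|)$ and $M_i:=M(\bm r_i)$.
\item Let $\lambda_i$ be the largest $\lambda\le1$ such that $B(\bm r_i,\lambda)$ contains no other dislocation of sign $s_i$ and at most one of sign $-s_i$. If there is one in $B(\bm r_i,\lambda_i)$, it is called the partner of $i$.
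\item For two dislocations of opposite sign let $\bm d$ point from the positive to the negative one. Let $\mu(A)$ be the mean number per unit area of all such pairs with $\bm d\in A$.
\end{itemize}
The assumptions are the following.
\begin{itemize}
\item[(A)] $\mathbb E\,M(\bm 0)^3<\infty$ and $\langle M^3/\lambda\rangle<\infty$.
\item[(B)] $\langle|h|\rangle<\infty$.
\item[(C)] There is a locally finite measure $\nu$ such that $t\int F(t\bm d)\,\rmd\mu\to\int F\,\rmd\nu$ as $t\to\infty$, for every continuous $F$ of compact support.
\end{itemize}
Condition (A) limits tight groups containing two dislocations of equal sign, but allows narrow dipoles. By H\"older's inequality it holds if $M(\bm 0)$ and $M_i$ have all moments and the fraction of dislocations with $\lambda_i<a$ is $O(a^2)$, as for independent positions. Condition (B) is automatic in equilibrium. Condition (C) allows the distribution of dipole sizes to have a non-zero density at zero, as was reported for relaxed systems \cite{csikor}. Together with (A) it implies
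\begin{eqnarray}
\mu(B(\bm 0,a))\le ca\quad(a\le1),\qquad \nu(aA)=a\,\nu(A)\quad(a>0). \label{scale}
\end{eqnarray}
In particular, $\nu$ gives no weight to the origin or to any circle around it.

\subsection{The reduction to single dislocations}

Let $V_i$ be the set of points of $B(\bm r_i,1)$ that are nearer to $\bm r_i$ than to any other dislocation. Let $A_i^\pm$ be the area of the part of $V_i$ where $\pm\tau>t$. At a point $\bm z$ with no dislocation within unit distance we have $|\tau(\bm z)|\le M(\bm z)$, and (A) gives ${\rm Prob}(M(\bm 0)>t)=o(t^{-3})$. Translation invariance (Campbell's formula \cite{last}) therefore yields
\begin{eqnarray}
{\rm Prob}(\pm\tau>t)=\rho\langle A^\pm\rangle+o(t^{-3}). \label{campbell}
\end{eqnarray}

In $V_i$ we write
\begin{eqnarray}
\tau(\bm r)=s_ik(\bm r-\bm r_i)-s_ik(\bm r-\bm r_j)+u_i(\bm r), \label{split}
\end{eqnarray}
where $j$ is the partner of $i$. The middle term is omitted if there is none. All remaining dislocations are at least $\lambda_i$ away from $\bm r_i$, hence at least $\lambda_i/2$ away from every point of $V_i$. With $Q_i:=M_i/\lambda_i$ it follows that in $V_i$
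\begin{eqnarray}
|u_i|\le2Q_i,\qquad|\nabla u_i|\le cQ_i^2,\qquad|\tau|\le\frac{M_i}{|\bm r-\bm r_i|}. \label{bounds}
\end{eqnarray}

Let $\ell_i$ be the distance to the partner, and put $\ell_i=\lambda_i$ if there is no partner. Fix a large $K\ge16$ and $0<\varepsilon\le1/(2K)$. For given $t$, dislocation $i$ is called
\begin{itemize}
\item \emph{crowded} if $Q_i>\varepsilon t$,
\item \emph{resolved} if $Q_i\le\varepsilon t$ and $\ell_i>K/t$,
\item \emph{paired} if $Q_i\le\varepsilon t$ and $\ell_i\le K/t$.
\end{itemize}
We shall find the contribution of each class to the average of
\begin{eqnarray}
Z_i^\pm:=t^3\left(A_i^\pm-\frac{\pi}{8t^2}\right),
\end{eqnarray}
taking the limits in the order $t\to\infty$, $\varepsilon\to0$, $K\to\infty$.

By (A),
\begin{eqnarray}
t\,\langle M^2;\mbox{crowded}\rangle\le\varepsilon^{-1}\langle M^3/\lambda;\,Q>\varepsilon t\rangle\to0 . \label{crowded}
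\end{eqnarray}
The last bound in (\ref{bounds}) gives $A_i^\pm\le\pi M_i^2/t^2$, so $\langle Z^\pm;\mbox{crowded}\rangle\to0$.

For a dislocation that is not crowded, $\lambda_i\ge2K/t$ and $|\tau|\le2/|\bm r-\bm r_i|+2\varepsilon t$ in $V_i$. Hence only the disc $B(\bm r_i,4/t)$ contributes to $A_i^\pm$.

\subsection{The contribution of the resolved dislocations}

If $i$ is resolved, then $B(\bm r_i,4/t)\subset B(\bm r_i,\ell_i/4)\subset V_i$. By (\ref{split}) and (\ref{bounds}), in the smaller disc
\begin{eqnarray}
|\tau(\bm r)-s_ik(\bm r-\bm r_i)-h_i|\le\eta_i:=c\,(\ell_i^{-2}+Q_i^2)/t .
\end{eqnarray}
Since $|h_i|\le\ell_i^{-1}+2Q_i\le2t/K$ and $\eta_i\le ct/K^2$, we have $|h_i|+\eta_i\le t/2$ when $K$ is large. Then (\ref{area}) gives
\begin{eqnarray}
\frac{\pi}{8(t\mp h_i+\eta_i)^2}\le A_i^\pm\le\frac{\pi}{8(t\mp h_i-\eta_i)^2}, \label{sandwich}
\end{eqnarray}
and consequently
\begin{eqnarray}
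\left|Z_i^\pm\mp\frac\pi4h_i\right|\le\frac ct\left(h_i^2+Q_i^2+\ell_i^{-2}\right). \label{error}
\end{eqnarray}

On this class $h_i^2/t\le|h_i|$ and $Q_i^2/t\le Q_i$. The averages of the first two terms in (\ref{error}) thus tend to zero by (A), (B) and dominated convergence. If there is no partner, $\ell_i^{-2}\le Q_i^2$. For dislocations with a partner the average of the third term is at most
\begin{eqnarray}
\frac ct\int_{K/t<|\bm d|<1}\frac{\rmd\mu}{|\bm d|^2}\le\frac ct\sum_{m\ge0}\frac{t}{2^mK}\le\frac cK ,
\end{eqnarray}
where (\ref{scale}) was applied to dyadic rings. Every dislocation is resolved for large enough $t$, so $\langle h;\mbox{resolved}\rangle\to\langle h\rangle$. Therefore
\begin{eqnarray}
\limsup_{t\to\infty}\left|\langle Z^\pm;\mbox{resolved}\rangle\mp\frac\pi4\langle h\rangle\right|\le\frac cK . \label{resolved}
\end{eqnarray}

\subsection{The contribution of the narrow dipoles}

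The paired dislocations form a fraction of order $1/t$, and each changes an area of order $t^{-2}$. They therefore contribute at the same order as $h$. We introduce the field of an isolated dipole and its level areas,
\begin{eqnarray}
\sigma_{\bm d}(\bm r):=k(\bm r)-k(\bm r-\bm d),\qquad S^\pm(\bm d,v):={\rm area}\{\pm\sigma_{\bm d}>v\}.
\end{eqnarray}
They obey $S^\pm(a\bm d,v/a)=a^2S^\pm(\bm d,v)$. The set $\{|\sigma_{\bm d}|>v\}$ lies within distance $2/v$ of the two dislocations, so $S^\pm\le8\pi/v^2$. For $v>0$ the sets $\{\sigma_{\bm d}=\pm v\}$ have zero area, because $\sigma_{\bm d}$ is rational and vanishes at infinity. By dominated convergence, $S^\pm$ is then jointly continuous in $\bm d$ and $v$.

A paired dislocation has a partner, since $\ell_i<\lambda_i$. Inside $B(\bm r_i,4/t)$ the cell $V_i$ is bounded only by the bisector of the pair. As $\sigma_{\bm d}(\bm d-\bm r)=\sigma_{\bm d}(\bm r)$, each side of the bisector carries half of $S^\pm$. With $|u_i|\le2\varepsilon t$ we obtain
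\begin{eqnarray}
\frac12S^\pm(t\bm d,1+2\varepsilon)\le t^2A_i^\pm\le\frac12S^\pm(t\bm d,1-2\varepsilon).
\end{eqnarray}
Conversely, take any pair of opposite signs with $|\bm d|\le K/t$. Each member is either crowded, or paired with the other member as its partner. The density of such pairs with a crowded member is at most $\rho\langle M;\mbox{crowded}\rangle$, which is $o(1/t)$ by (\ref{crowded}). Up to $o(1)$, therefore, $\rho\langle Z^\pm;\mbox{paired}\rangle$ lies between the values of
\begin{eqnarray}
t\int_{|\bm d|\le K/t}\left[S^\pm(t\bm d,v)-\frac\pi4\right]\rmd\mu
\end{eqnarray}
at $v=1+2\varepsilon$ and $v=1-2\varepsilon$. By (C), as $t\to\infty$ and then $\varepsilon\to0$, both tend to
\begin{eqnarray}
\int_{|\bm d|\le K}\left[S^\pm(\bm d,1)-\frac\pi4\right]\rmd\nu . \label{paired}
\end{eqnarray}

Condition (B) restricts the form of $\nu$. A paired dislocation has $|h_i-t\,k(t\bm d)|\le2\varepsilon t$, so $|k(t\bm d)|>4\varepsilon$ forces $|h_i|>2\varepsilon t$. By (B) the density of such dislocations is $o(1/t)$. Hence the open set $\{0<|\bm d|<K,\ |k(\bm d)|>4\varepsilon\}$ has zero $\nu$ measure. Since $\varepsilon$ can be arbitrarily small and $K$ arbitrarily large, $\nu$ is carried by the zeros of $k$. These are the six rays
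\begin{eqnarray}
\bm d=y\bm e,\qquad y>0,\qquad\bm e\in\{(1,\pm1),\ (-1,\pm1),\ (0,\pm1)\}.
\end{eqnarray}
By (\ref{scale}), $\rmd\nu=n_{\bm e}\,\rmd y$ on each ray, with a constant $n_{\bm e}$. The quantities in (\ref{main}) are defined as
\begin{eqnarray}
n_+:=n_{(1,1)}+n_{(1,-1)},\qquad n_-:=n_{(-1,1)}+n_{(-1,-1)} .
\end{eqnarray}

Because $k(\bm e)=0$, we have $\sigma_{\bm e}=k+O(r)$ near the origin, and correspondingly near $\bm e$. The argument leading to (\ref{sandwich}) gives $S^\pm(\bm e,y)=\pi/(4y^2)+O(y^{-4})$ for large $y$. Thus
\begin{eqnarray}
W_{\bm e}^\pm:=\int_0^\infty\left[y^2S^\pm(\bm e,y)-\frac\pi4\right]\rmd y \label{W}
\end{eqnarray}
converges, and (\ref{paired}) tends to $\sum_{\bm e}n_{\bm e}W_{\bm e}^\pm$ as $K\to\infty$. Adding the three classes in (\ref{campbell}) we conclude that every homogeneous ensemble obeying (A)--(C) satisfies
\begin{eqnarray}
\fl {\rm Prob}(\pm\tau>t)=\frac{\pi\rho}{8t^2}+\frac1{t^3}\left(\pm\frac\pi4\rho\langle h\rangle+\sum_{\bm e}n_{\bm e}W_{\bm e}^\pm\right)+o(t^{-3}). \label{tail}
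\end{eqnarray}

\subsection{The antisymmetric part of the dipole contribution}

The difference $W_{\bm e}^+-W_{\bm e}^-$ can be found in closed form. Let $\phi_T(v):={\rm sgn}(v)\min(|v|,T)^3$. From (\ref{W}),
\begin{eqnarray}
J(\bm e):=3(W_{\bm e}^+-W_{\bm e}^-)=\lim_{T\to\infty}\int\phi_T(\sigma_{\bm e})\,\rmd^2r .
\end{eqnarray}
The odd function $\phi_T(k)$ integrates to zero over a small disc around the origin, and there $|\phi_T(\sigma_{\bm e})-\phi_T(k)|\le c/r$ uniformly in $T$. The point $\bm e$ is treated in the same way. So $J$ is the principal value of $\int\sigma_{\bm e}^3$, taken with shrinking discs removed around the two dislocations. When the cube is expanded, the two pure cubes give zero by oddness. The two mixed terms are absolutely integrable and are interchanged by $\bm r\to\bm e-\bm r$. Hence
\begin{eqnarray}
J(\bm e)=6I(\bm e),\qquad I(\bm e):=\int k(\bm r)^2\,k(\bm e-\bm r)\,\rmd^2r .
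\end{eqnarray}
The integral $I$ is odd in $e_x$, even in $e_y$ and homogeneous of degree $-1$. It vanishes for vertical dipoles, and it suffices to compute it at the unit vector $\zeta=\rme^{\rmi\pi/4}$.

In complex notation $k(z)=\frac12{\rm Re}\,(1/z+\bar z/z^2)$. Since $4f^2=1+\frac32\cos2\varphi+\cos4\varphi+\frac12\cos6\varphi$,
\begin{eqnarray}
I(\zeta)=\frac14\left(I_0+\frac32I_2+I_4+\frac12I_6\right),\qquad I_m:=\int_0^\infty k_m(r)\,\frac{\rmd r}r ,
\end{eqnarray}
where $k_m(r):=\int_0^{2\pi}k(\zeta-r\rme^{\rmi\varphi})\cos m\varphi\,\rmd\varphi$. We expand $(\zeta-z)^{-1}$ and $(\zeta-z)^{-2}$ in powers of $z/\zeta$ for $r<1$ and of $\zeta/z$ for $r>1$. With $c_j:=\cos(j\pi/4)$ this gives, for $m=2,4,6$,
\begin{eqnarray}
\fl k_m(r)=\frac\pi2\times\left\{\begin{array}{ll}
r^mc_{m+1}+\left[(m+1)r^m-(m+2)r^{m+2}\right]c_{m+3}, & r<1,\\[1ex]
-r^{-m}c_{m-1}+\left[(m-1)r^{-m}-(m-2)r^{2-m}\right]c_{m-3}, & r>1.
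\end{array}\right.
\end{eqnarray}
Similarly $k_0=\pi[c_1+(1-2r^2)c_3]$ for $r<1$. Both $k_0$ and $k_2$ vanish for $r>1$. Using $c_1=-c_3=-c_5=c_7=c_9=1/\sqrt2$ we find
\begin{eqnarray}
\fl I_0=-\pi c_3=\frac{\pi}{\sqrt2},\qquad I_2=\frac\pi4(c_3+c_5)=-\frac{\pi}{2\sqrt2},\\
\fl I_4=\frac\pi8(c_5+c_7-c_3-c_1)=0,\qquad I_6=\frac\pi{12}(c_7+c_9-c_5-c_3)=\frac{\pi}{3\sqrt2}.
\end{eqnarray}
Thus $I(\zeta)=5\pi/(48\sqrt2)$, and $I=5\pi/96$ at $\bm e=(1,1)$. We arrive at
\begin{eqnarray}
J(1,1)=\frac{5\pi}{16},\qquad\sum_{\bm e}n_{\bm e}(W_{\bm e}^+-W_{\bm e}^-)=\frac{5\pi}{48}(n_+-n_-). \label{J}
\end{eqnarray}

\section{The effect of the load on the parameters of the tail}
\label{sec:load}

According to (\ref{tail}) and (\ref{J}), the arrangement enters the asymmetry only through $\langle h\rangle$ and $n_+-n_-$. These are now determined.

\subsection{Equilibrium and flowing systems}

The glide force on dislocation $i$ is $s_ib(\tau_{\rm ext}+h_i)$. In equilibrium it vanishes for every $i$, whether the dislocation belongs to a dipole, a multipole or a wall. So (B) holds and
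\begin{eqnarray}
\langle h\rangle=-\tau_{\rm ext}. \label{balance}
\end{eqnarray}
More generally, let each velocity be $\Gamma$ times the force. The plastic shear rate is then $\dot\gamma=\Gamma\rho b^2(\tau_{\rm ext}+\langle h\rangle)$, which gives
\begin{eqnarray}
\langle h\rangle=-\tau_{\rm ext}+\frac{\dot\gamma}{\Gamma\rho b^2}. \label{flow}
\end{eqnarray}

For one periodic configuration, or an average over finitely many, $M$, $1/\lambda$ and $h$ are bounded and there is a smallest pair distance. Conditions (A)--(C) then hold automatically, with $\nu=0$. For the infinite size limit of relaxed many-dislocation systems we do not prove (A) and (C); there they remain assumptions.

\subsection{Random dislocation dipole systems}
\label{sec:poisson}

The dipole model of \cite{ig} is not in equilibrium, but it is covered by (\ref{tail}). Let the positive dislocations form a Poisson process of density $n=\rho/2$. Attach a negative one to each, at independent, identically distributed, bounded vectors $\bm d\ne\bm 0$. The stress is the sum of the fields of the dipoles in a large region minus its expectation, so that $\mathbb E\,\tau=0$. The infinite volume limit exists because $\sigma_{\bm d}$ is locally integrable and square integrable at infinity. It satisfies \cite{last,sato}
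\begin{eqnarray}
\fl \mathbb E\,\rme^{\rmi q\tau}=\exp\left(n\overline{\Lambda(\bm d,q)}\right),\qquad\Lambda(\bm d,q):=\int\left(\rme^{\rmi q\sigma_{\bm d}}-1-\rmi q\sigma_{\bm d}\right)\rmd^2r, \label{char}
\end{eqnarray}
where the bar denotes the average over $\bm d$. As in \cite{ig}, each dipole is balanced separately against the load, that is, $k(\bm d)=-\tau_{\rm ext}$.

On $B(\bm z,1)$ the function $\tau_{\bm z}$ and each of its derivatives is, up to a bounded term, a centred Poisson sum with a uniformly bounded and square integrable kernel. Such sums have all moments, and by the Sobolev inequality so does $M$. Seen from a given dislocation, the other dipoles form an independent copy of the whole system (the Mecke equation \cite{last}). Hence $M_i$ has all moments, and $\lambda_i<a$ has probability at most $\pi\rho a^2$ for $a\le1$. This proves (A). Also, $h_i$ is $k(\bm d)$ plus the integrable, zero mean stress of the copy. This proves (B) and (\ref{balance}).

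Finally, $\mu$ is $n$ times the law of $\bm d$ plus $n^2$ times area, and the latter part does not contribute to $\nu$. So (C) holds with $\nu=0$ if all dipoles have the same height. It holds with $n_+=n_-$ if the four stable orientations are equally frequent and share a height density that is continuous at zero.

\subsection{A solvable model of relaxation}
\label{sec:model}

We next show that the dynamics does produce $n_+\ne n_-$. Take a periodic cell of width $L$ and height 1. One dislocation of each sign is placed in it uniformly and independently, and the pair relaxes by overdamped glide. The periodic field is $k_{\rm p}(x,y)=\sum_m\sum_lk(x-mL,y-l)$, summed over $l$ first. On the glide plane
\begin{eqnarray}
k_{\rm p}(x,0)=\sum_m\omega(x-mL),\qquad\omega(x):=\frac{\pi^2x}{\sinh^2\pi x}.
\end{eqnarray}
The function $\omega$ decreases on both half-lines. So $k_{\rm p}(x,0)$ falls strictly from $+\infty$ to $-\infty$ on $(0,L)$, and there is a unique $x_*\in(0,L)$ with $k_{\rm p}(x_*,0)=-\tau_{\rm ext}$. It exceeds $L/2$ when $\tau_{\rm ext}>0$.

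The height $y=|d_y|$ is conserved and is uniform on $(0,\frac12)$. The horizontal distance obeys
\begin{eqnarray}
\dot d_x=-2\Gamma b\,F(d_x),\qquad F(x):=\tau_{\rm ext}+k_{\rm p}(x,y).
\end{eqnarray}
For $0<y\le\frac12$ the function $k_{\rm p}(\cdot,y)$ is odd, and it is not identically zero because it has poles at $x=\pm\rmi y$. Its maximum is therefore positive. The maximum is also continuous in $y$ and diverges as $y\to0$, so it has a positive infimum $\tau_{\rm c}$. For $|\tau_{\rm ext}|<\tau_{\rm c}$ the function $F$ has a zero for every $y$, and the pair always relaxes to an equilibrium. In the resulting ensemble $M$ and $1/\lambda$ are bounded, so (A), (B) and (\ref{balance}) hold.

Now fix a small $\delta>0$. The difference $k_{\rm p}-k$ is bounded near the origin, and $k_{\rm p}(\cdot,y)\to k_{\rm p}(\cdot,0)$ locally uniformly on $(0,L)$. For small $y$ it follows that $F>0$ on $[(1+\delta)y,\,x_*-\delta]$ and that $F((1-\delta)y)<0$. Every pair starting with $d_x\in[\delta,x_*-\delta]$ thus ends with $|d_x-y|<\delta y$. In the same way, pairs starting in $[x_*+\delta,L-\delta]$ end with $|d_x+y|<\delta y$ modulo $L$. Since $\delta$ is arbitrary, (C) holds with
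\begin{eqnarray}
n_+=\rho\,\frac{x_*}L,\qquad n_-=\rho\left(1-\frac{x_*}L\right). \label{imbalance}
\end{eqnarray}
The load hardly deforms a narrow dipole, but it biases the side from which the two dislocations meet.

\section{The resulting distribution function}
\label{sec:result}

\subsection{The tail and the third order restricted moment}

Let $\Delta(t):={\rm Prob}(\tau>t)-{\rm Prob}(\tau<-t)$. Restoring the units in (\ref{tail}) and (\ref{J}), we obtain for every homogeneous ensemble obeying (A)--(C)
\begin{eqnarray}
\fl \Delta(t)=\frac{2U\rho}{3t^3}+o(t^{-3}),\qquad U=\frac{3\pi}4(Gb)^2\langle h\rangle+\frac{5\pi}{32}(Gb)^3\,\frac{n_+-n_-}\rho . \label{U}
\end{eqnarray}
This is the integrated form of the odd term in (\ref{old}). With (\ref{balance}) it proves (\ref{main}), and with (\ref{flow}) it extends the result to flowing systems. Equation (\ref{tail}) also gives the even term of the same order, with coefficient expressed by the integrals (\ref{W}).

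In practice $U$ is read from the restricted moment $v_3(T):=\int_{-T}^T\tau^3P(\tau)\,\rmd\tau$. Integration by parts shows that it measures the same coefficient:
\begin{eqnarray}
v_3(T)=3\int_0^Tt^2\Delta(t)\,\rmd t-T^3\Delta(T)=2U\rho\ln T+o(\ln T).
\end{eqnarray}

For the monodisperse and the symmetric disperse systems of section \ref{sec:poisson},
\begin{eqnarray}
U=-\frac{3\pi}4(Gb)^2\tau_{\rm ext} \label{universal}
\end{eqnarray}
at every density and at every load that the dipoles can carry. For the model of section \ref{sec:model}, again with $Gb=1$, (\ref{imbalance}) gives
\begin{eqnarray}
U=-\frac{3\pi}4\tau_{\rm ext}+\frac{5\pi}{32}\left(\frac{2x_*}L-1\right).
\end{eqnarray}
As $\tau_{\rm ext}\to0$,
\begin{eqnarray}
\fl \frac U{\tau_{\rm ext}}\to-\frac{3\pi}4+\frac{5\pi}{16L\kappa},\qquad\kappa:=-\partial_xk_{\rm p}(L/2,0)=-2\sum_{m\ge0}\omega'\!\left(mL+L/2\right).
\end{eqnarray}
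The limit is $-2.25$ for $L=1$, $-1.73$ for $L=2$ and $+3.74$ for $L=3$. The two terms of (\ref{main}) are thus of the same order in the load, and the second can dominate.

For a single periodic configuration the expansion also holds for the density itself. Near dislocation $i$ write the stress as $s_if(\varphi)/r+h_i+\chi$, where $\chi$ is smooth and vanishes at $\bm r_i$. With $w:=1/(\tau-h_i)$, the curve on which the stress equals $\tau$ is given by $r=w(s_if+r\chi)$. Allowing negative $r$, the implicit function theorem provides a unique small solution $R(w,\varphi)=s_ifw+O(w^3)$, smooth in $w$ and with $R(w,\varphi+\pi)=-R(w,\varphi)$. The level is exceeded in the region $0<r<R$. Its area is the smooth function $\frac14\int_0^{2\pi}R^2\rmd\varphi=\frac\pi8w^2+O(w^4)$. Differentiating, and using $h_i=-\tau_{\rm ext}$, we find for every periodic equilibrium
\begin{eqnarray}
P(\tau)=\frac{C\rho}{|\tau+\tau_{\rm ext}|^3}+O(|\tau|^{-5}), \label{periodic}
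\end{eqnarray}
which again gives (\ref{universal}). The remainder is not uniform in the height of the narrowest dipole. This is why averaging over an ensemble with arbitrarily narrow dipoles can produce the second term of (\ref{main}).

\subsection{The centre of the distribution for dilute dipoles}

Dilute random dipoles are known to give a Lorentzian \cite{stoneham,csikor}, which is displaced when they are polarised \cite{wesenberg,ig}. In \cite{ig} the displacement was expressed through a fitted function $\beta(\bm d)$. We now calculate this function from (\ref{char}).

At large distances
\begin{eqnarray}
\fl \sigma_{\bm d}=-\frac{g(\varphi)}{r^2}+O(r^{-3}),\qquad g(\varphi):=d_x\cos4\varphi+d_y(\sin2\varphi+\sin4\varphi).
\end{eqnarray}
The integral of $\sigma_{\bm d}$ over a large disc around the origin is the difference of the integrals of $k$ over two discs displaced by $\bm d$. It tends to $\int_0^{2\pi}f\,(d_x\cos\varphi+d_y\sin\varphi)\,\rmd\varphi=\pi d_x/2$. For $q>0$ we separate the term $-\rmi q\sigma_{\bm d}$ in the disc $r<\sqrt q$ and substitute $u=q/r^2$ in the rest. The remaining integrand is bounded by $c\min(1,u^{-2})$, so as $q\to\infty$
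\begin{eqnarray}
\fl \frac{\Lambda(\bm d,q)}q\to-\frac{\rmi\pi}2d_x+\frac12\int_0^{2\pi}\rmd\varphi\int_0^\infty\left(\rme^{-\rmi gu}-1+\rmi gu\,1_{u<1}\right)\frac{\rmd u}{u^2}.
\end{eqnarray}
The inner integral equals $-\frac\pi2|g|+\rmi g\ln|g|$ plus a constant multiple of $g$ \cite{sato}, and $g$ has zero mean. The limit is therefore $-D(\bm d)-\rmi\beta(\bm d)$, with
\begin{eqnarray}
D=\frac\pi4\int_0^{2\pi}|g|\,\rmd\varphi,\qquad\beta=\frac\pi2d_x-\frac12\int_0^{2\pi}g\ln|g|\,\rmd\varphi .
\end{eqnarray}

If $d_x=0$, the last integral vanishes by symmetry. Otherwise put $\xi=\rme^{2\rmi\varphi}$, $a_1=-\rmi d_y/2$ and $a_2=(d_x-\rmi d_y)/2$, so that
\begin{eqnarray}
\xi^2g=a_2\xi^4+a_1\xi^3+a_1^*\xi+a_2^* .
\end{eqnarray}
The $4\varphi$ harmonic of $g$ has amplitude $|\bm d|>|d_y|$, so $g$ alternates in sign at the extrema of this harmonic. Hence all four roots of the polynomial lie on the unit circle. If $p_m$ is the sum of their $m$th powers, then $\ln|g|=\ln|a_2|-{\rm Re}\sum_{m\ge1}p_m\xi^{-m}/m$ in the mean square sense. The coefficients of the polynomial give $p_1=-a_1/a_2$ and $p_2=a_1^2/a_2^2$. It follows that
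\begin{eqnarray}
\fl \int_0^{2\pi}g\ln|g|\,\rmd\varphi=-2\pi\,{\rm Re}\left(a_1p_1+\frac{a_2p_2}2\right)=\pi\,{\rm Re}\,\frac{a_1^2}{a_2}=-\frac\pi2\,\frac{d_xd_y^2}{|\bm d|^2},
\end{eqnarray}
and so
\begin{eqnarray}
\beta(\bm d)=\frac\pi2d_x+\frac\pi4\,\frac{d_xd_y^2}{d_x^2+d_y^2}. \label{beta}
\end{eqnarray}

The bounds used are uniform for bounded $\bm d$. As $n\to0$ with the law of $\bm d$ fixed, (\ref{char}) thus gives $\mathbb E\,\rme^{\rmi q\tau/n}\to\exp(-\overline D|q|-\rmi\overline\beta q)$. Moreover ${\rm Re}\,\overline\Lambda\le-c|q|$ for $|q|\ge1$, because ${\rm Re}\,\overline\Lambda/|q|$ is continuous and negative and has a negative limit. The Fourier transform can therefore be inverted by dominated convergence. Uniformly in $\tau$,
\begin{eqnarray}
P(\tau)=\frac1\pi\,\frac{n\overline D}{(\tau+\Delta\tau)^2+(n\overline D)^2}+o(1/n),\qquad\Delta\tau=n\overline\beta .
\end{eqnarray}

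For dipoles of height $y_0$, force balance gives $d_x=\pm y_0-2\tau_{\rm ext}y_0^2+O(\tau_{\rm ext}^2)$. The second term of (\ref{beta}) is stationary at $|d_x|=|d_y|$. With equally frequent orientations, to first order in the load,
\begin{eqnarray}
\overline\beta=-\pi y_0^2\tau_{\rm ext},\qquad\Delta\tau=-\frac\pi2\rho y_0^2\tau_{\rm ext}. \label{shift}
\end{eqnarray}

\section{Comparison with published numerical results}
\label{sec:compare}

All numerical data in this section are quoted from \cite{ig}.

\subsection{Dipole systems}

The simulations of monodisperse dipoles gave $U/[(Gb)^2\tau_{\rm ext}]=-2.36$. The exact value is $-3\pi/4=-2.356\ldots$, so the gap to the earlier theoretical value $-2.30$ disappears.

For $d_y=0.5$ and $d_x=0.4$, $0.5$ and $0.6$, (\ref{beta}) gives $\beta=0.820$, $0.982$ and $1.136$. The tabulated values are $0.819$, $0.981$ and $1.135$. The fitted constant $-3.16$ in the shift is the $-\pi$ of (\ref{shift}). The simulated constant $-2.67$ refers to the finite density $\rho y_0^2\approx0.1$, where (\ref{shift}) is only the leading term.

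The data also test (\ref{J}). For a $45^\circ$ dipole of height $0.5$, the coefficient of $q^3$ in ${\rm Im}\,\Lambda$ has magnitude $2J(1,1)/6=5\pi/48=0.327$. In the notation of \cite{ig} this is the limit of $\alpha\ln q_0$ as $d_x\to0.5$, for which the fits given there yield $1.70\times1.80\times0.109=0.334$.

\subsection{Relaxed systems}

The value $-0.85$ was fitted to an average over finitely many periodic configurations. If these are in equilibrium, (\ref{periodic}) shows that their true asymptotic coefficient is $-3\pi/4$, however many multipoles they contain. The fitted value therefore cannot be the asymptotic one, and multipole stiffness does not alter the tail coefficient.

Equation (\ref{main}) suggests an explanation, which we offer as a conjecture. In those simulations dipoles survive down to a size of $0.02\rho^{-1/2}$, far below their mean height $0.35\rho^{-1/2}$. At stresses between the two corresponding scales, the second term of (\ref{main}) should act as though there were no cut-off. In section \ref{sec:model} it has the sign needed to reduce $|U|$. The dipole statistics quoted in \cite{ig} correspond to $n_++n_-\approx1.09\rho^{3/2}$. At $\tau_{\rm ext}\approx0.09\,Gb\sqrt\rho$ the fitted value would then require $n_+:n_-\approx5:3$. This can be tested by counting the narrow dipoles of each orientation.

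\section{Conclusions}

The stress distribution of loaded 2D systems of edge dislocations in single slip has been analysed without truncating correlations or fitting functions. The findings are these.
\begin{enumerate}
\item Under conditions (A)--(C) both tails are given to next-to-leading order by (\ref{tail}). In equilibrium the odd coefficient has exactly two parts.
\begin{enumerate}
\item Force balance contributes $-\frac{3\pi}4(Gb)^2\tau_{\rm ext}$, independently of the arrangement. For any periodic equilibrium this is the whole coefficient, with no further assumption.
\item Arbitrarily narrow dipoles contribute $\frac{5\pi}{32}(Gb)^3(n_+-n_-)/\rho$.
\end{enumerate}
\item In a solvable model of relaxation the second part is of first order in the load, opposes the first part and can exceed it. Its size in relaxed many-dislocation systems remains to be determined.
\item For dilute random dipoles the shift of the central Lorentzian is given exactly by (\ref{beta}).
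\end{enumerate}

\end{document}
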